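\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tT}{\tilde T}
\newcommand{\tH}{\tilde H}
\newcommand{\tY}{\tilde Y}
\newcommand{\tI}{\tilde I}

\title{Enumeration of prime alternating links and achiral alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give equations from which the exact number of prime alternating links with $n$ crossings, and the number of these that are achiral, can be computed in time polynomial in $n$. An alternating diagram is a $4$-regular map on the sphere with a checkerboard coloring. The group $\Sym_2$ exchanges the colors, and so takes a link to its mirror image. We find the $\Sym_2$-cycle index of all such maps directly, invert two compositions to obtain that of the polyhedral ones, and then reassemble these with flype classes of tangles. As an application we show that the number of achiral prime alternating links with $2n$ crossings is asymptotic to $c\,n^{-3/2}\lambda^n$, where $\lambda=(101+\sqrt{21001})/40$ and $c\approx0.0214$.
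\end{abstract}

\section{Introduction}

A link is \emph{alternating} if it has a diagram in which every strand passes over and under in turn. It is \emph{achiral} if it is isotopic to its mirror image. Our links are unoriented and may have any number of components, and \emph{prime} links are nontrivial and nonsplit. Let $\ell_n$ be the number of prime alternating links with crossing number $n$, a link and its mirror image being counted once, as in the tables. Let $a_n$ be the number of these that are achiral. The number of isotopy classes is then $2\ell_n-a_n$.

The problem of finding these numbers goes back to the tables of Tait, Kirkman, and Little. Menasco and Thistlethwaite \cite{MT} made it a combinatorial one by proving that reduced alternating diagrams of a prime link differ only by moves called flypes. Sundberg and Thistlethwaite \cite{ST} then counted prime alternating \emph{tangles}, whose ends are held fixed, and deduced that $\ell_n^{1/n}$ tends to
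\[
\lambda=\frac{101+\sqrt{21001}}{40}\approx6.148.
\]
Zinn-Justin and Zuber \cite{ZZ} recovered the count of tangles from a matrix integral, and Kunz-Jacques and Schaeffer \cite{KS} showed that $\ell_n$ is asymptotic to a constant times $n^{-7/2}\lambda^n$. As far as we know, the exact values of $\ell_n$ have been found only by generating the links one at a time \cite{RF}, which takes exponential time and has reached a little beyond twenty crossings \cite[A049344]{OEIS}.

The obstacle is symmetry. Forgetting which strand is on top turns a diagram into a $4$-regular map, its \emph{shadow}, and the two alternating diagrams with a given shadow correspond to the two checkerboard colorings of its faces. For the shadow of the trefoil the two colorings give different links, while for the figure-eight knot they give the same one. A symmetry may also carry a diagram to a different diagram that is related to it by flypes.

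Gainer-Dewar and Gessel \cite{GG} met the first of these difficulties when they counted unlabeled bipartite graphs and blocks. They computed the $\Sym_2$-cycle index of \emph{all} bicolored graphs, which records the color-reversing symmetries along with the others. They passed to connected graphs by inverting a composition equivariantly, and only then took the quotient by $\Sym_2$. We apply their method to bicolored shadows. We count the symmetries of all shadows and invert two compositions, which brings us to the polyhedral shadows. Flypes do not alter these, so we may rebuild links from them.

Theorem~\ref{thm:links} gives the resulting formulas for $\ell_n$ and $a_n$, and Theorem~\ref{thm:time} shows that they can be evaluated in polynomial time, so that they are an answer in the sense of Wilf \cite{Wilf}. Theorem~\ref{thm:achiral} gives the asymptotic number of achiral links. The method does not keep track of the number of components, so it does not count knots separately. Values for $n\le10$ appear in Appendix~\ref{app}.

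Several other tools are borrowed. Counting symmetric maps through their quotients is due to Liskovets \cite{Lis}, and Wormald \cite{Wor} counted maps up to reflections as well as rotations. Fusy \cite{Fusy} inverted the two decompositions that we use in the case of rotations. Cycle indices adapted to Tutte's decomposition of graphs are developed in \cite{GLLW}. The reduction of flypes to moves along twisted bands appears in \cite{BS,ST}.

\section{The theory of species for shadows}

\subsection{Introduction}

A \emph{shadow} is a connected $4$-regular map on the sphere with at least one vertex. Its vertices are called \emph{crossings}. Isomorphisms may reverse orientation, and automorphisms are called \emph{symmetries}. A shadow with $n$ crossings has $2n$ edges and $n+2$ faces.

A \emph{bicolored} shadow is a shadow with one of its two checkerboard colorings. Its black faces are the vertices of a plane graph, the \emph{Tait graph}, which has one edge for each crossing. The nontrivial element $\tau$ of $\Sym_2$ exchanges the colors and so replaces the Tait graph by its dual. A symmetry has \emph{sign} $+$ if it preserves the colors and sign $-$ otherwise.

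Let $X$ be the standard crossing, a disk with strands ending at NE, NW, SW, and SE. Its symmetry group $D$ has order $8$. The elements of sign $+$ form the subgroup $D^+=\{e,h,v,r\}$, where $h$ and $v$ are the reflections in the horizontal and vertical axes and $r=hv$. The set $D^-$ consists of two quarter-turns, conjugate to $q$, and two reflections in a strand, conjugate to $d$. A \emph{frame} at a crossing is one of the eight ways to identify its neighborhood with $X$.

An edge likewise has four frames, with group $V=\{e,t,l,r\}$. Here $t$ is the reflection that reverses the edge, $l$ is the reflection that fixes it pointwise, and $r=tl$. We have $V^+=\{e,t\}$ and $V^-=\{l,r\}$. A symmetry that fixes a frame is the identity.

\subsection{Cycle indices and substitution}

Suppose that a symmetry $g$ has a cycle of length $i$ on the crossings. Then $g^i$ acts at a crossing of this cycle as an element $\gamma\in D$, which is well defined up to conjugacy. We give the cycle the weight $p_{i,\gamma}$, where conjugate elements index the same variable. A cycle of edges similarly has a weight $u_{i,\gamma}$ with $\gamma\in V$. Let $w(g)$ be the product of the weights of all these cycles. The \emph{degree} of $p_{i,\gamma}$ is $i$, and that of $u_{i,\gamma}$ is $0$.

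\begin{definition}
For a class $\cA$ of shadows, possibly with extra structure, let
\[
Z^\pm_{\cA}=\sum_{A}\frac1{|\Aut A|}\sum_{\substack{g\in\Aut A\\ g\text{ has sign }\pm}}w(g),\qquad Z_{\cA}=Z^+_{\cA}+Z^-_{\cA},
\]
where $A$ runs over isomorphism classes.
\end{definition}

The series $2Z^+_{\cA}$ and $2Z^-_{\cA}$ are the components at $e$ and $\tau$ of the $\Sym_2$-cycle index \cite{GG,Hen} of the bicolored class, refined by the local action. When $p_{i,\gamma}=x^i$ and $u_{i,\gamma}=1$, they count the bicolored objects and those fixed by $\tau$, while $Z_{\cA}$ counts the uncolored objects.

A \emph{piece} is a portion of a shadow in a disk, with its ends in standard position, taken up to isotopy fixing the boundary.

\begin{definition}
For $K=D$, $D^+$, or $V$, a \emph{$K$-species} $\cF$ is a set of pieces that is closed under $K$. For $\gamma\in K$, let $F_\gamma$ be the sum of $w(\gamma)$ over the pieces in $\cF$ fixed by $\gamma$. Let $F_\gamma^{[i]}$ be the result of multiplying the first subscript of every variable by $i$. The \emph{plethysm} $Z\circ F$ is obtained by substituting $F^{[i]}_\gamma$ for $p_{i,\gamma}$ if $K=D$, and for $u_{i,\gamma}$ if $K=V$.
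\end{definition}

Whenever we substitute for crossings we set the edge variables equal to $1$. We write $\zeta_\gamma$ for the order of the centralizer of $\gamma$ in $D$.

\begin{lemma}\label{lem:sub}
Let $\cA$ be a class of shadows.
\begin{enumerate}
\item[(a)] Replace every crossing of a member of $\cA$ by a piece from a $D$-species $\cF$, remembering the original shadow. The resulting class has cycle index $Z^\pm_{\cA}\circ F$.
\item[(b)] Delete a neighborhood of one framed crossing from a member of $\cA$. The resulting $D$-species has series $\zeta_\gamma\,\partial Z_{\cA}/\partial p_{1,\gamma}$.
\end{enumerate}
The same statements hold for edges, with $V$, $u_{1,\gamma}$, and $4$ in place of $D$, $p_{1,\gamma}$, and $\zeta_\gamma$. Part (a) also holds with a species of pieces in place of $\cA$.
\end{lemma}

\begin{proof}
(a) The group $\Aut A$ acts on the fillings of $A$. By the orbit-stabilizer theorem, the required sum is the average over $g\in\Aut A$ of the total weight of the fillings fixed by $g$. Such a filling is a choice of a $\gamma$-fixed piece for each cycle of weight $p_{i,\gamma}$. The cycles of $g$ in the $i$ copies of this piece are those of $\gamma$, made $i$ times longer. Filling does not change the sign of $g$.

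(b) The derivative selects a fixed crossing of type $\gamma$, and in exactly $\zeta_\gamma$ of its frames $g$ acts as $\gamma$ itself. Since $\Aut A$ acts freely on frames, each piece is counted once.
\end{proof}

The proof of (a) applies to any $D$-set $\cF$ graded by the number of crossings, such as a set of equivalence classes of pieces. In that case $F_\gamma(x)$ counts the elements fixed by $\gamma$, and $F^{[i]}_\gamma=F_\gamma(x^i)$. By Burnside's lemma, $2Z^+_{\cA}\circ F$ counts the orbits of the groups $\Aut A$ on pairs consisting of a coloring and a filling. By Robinson's extension of that lemma \cite{Rob}, $2Z^-_{\cA}\circ F$ counts the orbits that are fixed by $\tau$.

We also need the dissymmetry theorem \cite[\S4.1]{BLL}. In a finite tree, the nodes and edges other than the center are in bijection with the oriented edges, and the bijection commutes with isomorphisms of trees. So if every object of a class has a canonical tree, then
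\begin{equation}\label{eq:dis}
\text{unmarked}=\text{node marked}+\text{edge marked}-\text{oriented edge marked}.
\end{equation}

\section{The species of polyhedral shadows}

\subsection{All shadows}

Let $\cS$ be the class of all shadows. We compute $Z^\pm_{\cS}$ from counts of rooted maps.

\subsubsection{Rooted maps}

Let $F_k(y)$ count maps on the sphere with a root vertex of degree $k$, rooted at a half-edge there and one of its sides. All other vertices have degree $4$ and are marked by $y$. Equivalently, $F_k$ counts pieces with $k$ ends in which every component reaches the boundary. Let $W_k$ count such maps with one more vertex, of degree $1$. Let $G^+_k$ and $G^-_k$ be the analogues of $F_k$ on the projective plane, for maps whose faces can and cannot be properly $2$-colored. We put $F_0=1$ and $W_0=G_0^\pm=0$. The series $F_k$ and $G^\pm_k$ vanish for odd $k$, and $W_k$ vanishes for even $k$. In the other cases Tutte's method gives
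\begin{equation}\label{eq:tutte}
\begin{aligned}
F_k&=yF_{k+2}+\sum_{i+j=k-2}F_iF_j,\\
W_k&=yW_{k+2}+2\sum_{i+j=k-2}F_iW_j+F_{k-1},\\
G^\pm_k&=yG^\pm_{k+2}+2\sum_{i+j=k-2}F_iG^\pm_j+\frac{k-1\mp1}{2}F_{k-2}.
\end{aligned}
\end{equation}
In the first term of each line, the root edge leads to a vertex of degree $4$ and is contracted. In the second it is a two-sided loop. In the last term for $W_k$ it leads to the vertex of degree $1$. In the last term for $G^\pm_k$ it is a one-sided loop, and cutting along it leaves a disk. If $i$ half-edges lie between its two ends, where $0\le i\le k-2$, then the faces can be $2$-colored exactly when $i$ is odd. We write $f_j$, $f_{k,j}$, $w_j$, and $g_j^\pm$ for the coefficients of $y^j$ in $F_2$, $F_k$, $W_1$, and $G^\pm_2$.

Next consider a disk with a linearly ordered sequence of $a+b$ boundary points, of which $a$ are incident to one strand and $b$ to two. Let $\kappa_{a,b,j}$ count the connected graphs drawn in the disk with such a boundary and $j$ interior crossings. Put
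\[
K(\alpha,\beta)=\sum_{a+b\ge1}\sum_j\kappa_{a,b,j}\alpha^a\beta^by^j,\qquad
M=\sum_{a,b}\binom{a+b}{a}F_{a+2b}\,\alpha^a\beta^b.
\]
Then $M$ counts the graphs in which every component reaches the boundary. Each boundary point in the component of the first point is followed by an arbitrary graph of this kind. Hence
\begin{equation}\label{eq:K}
M=1+K(\alpha M,\beta M),
\end{equation}
which determines $K$.

\subsubsection{Quotients}

A symmetry $g$ of order $\nu$ is induced by a homeomorphism of order $\nu$, and this is conjugate to an element of $O(3)$ \cite{CK}. The quotient by $\langle g\rangle$ is a map on an orbifold whose universal cover is the sphere. Conversely, each such map lifts to a shadow, and $g$ may be any of the $\varphi(\nu)$ generators of the deck group. All generators have the same weight and sign. The centralizer of $g$, taken modulo $\langle g\rangle$, is the group of automorphisms of the quotient that preserve the choice of generator.

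Define the \emph{mass} of a set of quotients to be the sum of $1/|\Aut|$ over the set. It follows that each kind of quotient contributes $\varphi(\nu)/\nu$ times its mass times $w(g)$. The kinds are listed in Table~\ref{tab:sym}, in which $j$ is the number of orbits of crossings of length $\nu$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|c|c|l|l}
&symmetry&$\nu$&sign&mass&$w(g)$\\\hline
1&identity&$1$&$+$&$f_j/(8j)$&$y_1^j$\\
2&rotation, face--face&$\ge2$&$+$&$\binom{j+2}2f_j/(8j)$&$y_\nu^j$\\
3&rotation, face--crossing&$2$&$+$&$(j+2)f_j/4$&$p_{1,r}u_2y_2^j$\\
4&rotation, crossing--crossing&$2$&$+$&$(2j+1)f_j/8$&$p_{1,r}^2u_2^2y_2^j$\\
5&rotation, edge--edge&$2$&$-$&$w_j/4$&$u_{1,r}^2u_2^{-1}y_2^j$\\
6&rotation, crossing--crossing&$4$&$-$&$w_j/4$&$p_{1,q}^2u_4y_4^j$\\
7&transverse mirror, $\mu$ odd&$2\mu$&$+$&$\langle j+1-\frac a2\rangle\,\kappa_{a,b,j}/(2a+2b)$&$p_{\mu,h}^bu_{\mu,t}^au_\nu^{b-a/2}y_\nu^j$\\
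8&mirror along a strand, $\mu$ odd&$2\mu$&$-$&$\langle j+1+\frac k2\rangle\,f_{k,j}/(2k)$&$p_{\mu,d}^ku_{\mu,l}^ku_\nu^{k/2}y_\nu^j$\\
9&projective, no crossing at a pole&$2\mu$&$\pm$&$\langle j+1\rangle\,g_j^\pm/(8j)$&$y_\nu^j$\\
10&projective, crossings at the poles&$4$&$\pm$&$g_j^\pm/4$&$p_{2,r}u_4y_4^j$
\end{tabular}
\caption{The symmetries of shadows. Here $u_\nu=u_{\nu,e}$ and $y_\nu=p_{\nu,e}u_\nu^2$. The symbol $\langle c\rangle$ means $1$ if $\mu=1$ and $c$ otherwise. We require $a+b\ge1$ and $k\ge2$.}
\label{tab:sym}
\end{table}

The two poles of a rotation lie in different cells. Each pole is in a face, on an edge with $\nu=2$, or at a crossing with $\nu=2$ or $\nu=4$. In the quotient the last three become vertices of degrees $1$, $2$, and $1$. The number of vertices of odd degree must be even, which leaves rows 2--6. Spherical maps with one vertex of degree $2$ and $j$ of degree $4$ have mass $f_j/4$, and each has $j+2$ faces and $2j+1$ edges. Without the vertex of degree $2$ the mass is $f_j/(8j)$. With two vertices of degree $1$ instead it is $w_j/4$. This gives rows 1--6.

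Now let $g$ reverse orientation, so that $\nu=2\mu$ and $g^2$ is a rotation of order $\mu$. Suppose first that $\langle g\rangle$ contains a reflection. The reflection is then $g^\mu$, the number $\mu$ is odd, and the quotient is a disk.

If the sign is $+$, the boundary of the disk cuts $a$ edges and passes between the strands of $b$ crossings. The quotient is then a connected graph of the kind counted by $\kappa_{a,b,j}$, with $2(a+b)$ choices of starting point and direction. If the sign is $-$, the boundary is a strand with $k$ crossings, and the interior is any piece counted by $f_{k,j}$. When $\mu>1$ we must also place the cone point, in a face whose interior misses the mirror. By Euler's formula there are $j+1-a/2$ such faces in the first case and $j+1+k/2$ in the second. This gives rows 7 and 8.

If $\langle g\rangle$ contains no reflection, the quotient is a projective plane, with a cone point when $\mu>1$. The sign is $+$ exactly when the coloring descends to the quotient. Since $g^2$ preserves colors, the cone point is either in one of the $j+1$ faces or, with $\mu=2$, at a vertex of degree $2$. This gives rows 9 and 10.

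In every row the exponent of $u_\nu$ is forced, since there are twice as many edges as crossings. We have proved the following.

\begin{theorem}\label{thm:all}
The series $Z^\pm_{\cS}$ is the sum of $\frac{\varphi(\nu)}\nu\cdot\text{mass}\cdot w(g)$ over the rows of Table~\ref{tab:sym} with sign $\pm$, and over all values of the parameters for which $w(g)$ has positive degree.
\end{theorem}

\subsection{Prime shadows}

Two edges of a shadow are \emph{parallel} if they separate the same two faces. A shadow is \emph{prime} if no two distinct edges are parallel, or equivalently if its Tait graphs are nonseparable. Let $\cP$ be the class of prime shadows. There is one with one crossing, and one with two crossings, the \emph{Hopf shadow}.

A class of $k\ge2$ parallel edges determines $k$ arcs between the centers of two faces. These arcs cut the sphere into $k$ lunes, and they display the shadow as a \emph{necklace} of $k$ two-ended pieces, which we call \emph{beads}. Two different classes have at most one face in common, so the arcs of one lie in a single lune of the other. We may therefore cut along all classes at once, closing each bead with a new edge.

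The result is a canonical tree whose nodes are alternately necklaces and prime shadows. Each edge of a prime node is attached to at most one necklace. Conversely, any such tree can be glued together. Gluing identifies faces only along the necklaces, so it creates no other parallel edges.

A \emph{string} is a row of $k\ge0$ beads alternating with $k+1$ edges. A bead is a prime shadow with one framed edge deleted and every other edge replaced by a string. Let $B$ and $U$ be the series of the $V$-species of beads and of strings, and put $b=u_{2,e}B_e^{[2]}$. A string fixed by $t$ or $r$ has an edge or a bead at its center, so
\begin{equation}\label{eq:BU}
B_\gamma=4\,\frac{\partial Z_{\cP}}{\partial u_{1,\gamma}}\circ U,\qquad
U_\gamma=\begin{cases}
\dfrac{u_{1,\gamma}}{1-u_{1,\gamma}B_\gamma},&\gamma=e,l,\\[2ex]
\dfrac{u_{1,\gamma}+u_{2,e}B_\gamma}{1-b},&\gamma=t,r.
\end{cases}
\end{equation}

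The group of a necklace of $k$ beads is the product of the dihedral group of order $2k$ with the reflection $l$ that exchanges the two faces. Put $(\alpha,\gamma)=(e,t)$ for the sign $+$ and $(\alpha,\gamma)=(l,r)$ for the sign $-$. Shadows with a marked necklace then have cycle index
\[
N^\pm=\sum_{k\ge2}\frac1{4k}\sum_{i\mid k}\varphi(i)\Bigl(u_{i,\alpha^i}B^{[i]}_{\alpha^i}\Bigr)^{k/i}
+\frac{2u_{1,\gamma}B_\gamma b+u_{1,\gamma}^2B_e^{[2]}+u_{2,e}B_\gamma^2}{8(1-b)}.
\]
Marking an edge of the tree splits the shadow into a bead and a string with at least one bead, and $V$ acts on such pairs. No symmetry reverses an edge of the tree. So \eqref{eq:dis} gives the following.

\begin{theorem}\label{thm:prime}
With $B$ and $U$ as in \eqref{eq:BU},
\[
Z^\pm_{\cS}=Z^\pm_{\cP}\circ U+N^\pm-\frac14\sum_{\gamma\in V^\pm}B_\gamma\,(U_\gamma-u_{1,\gamma}).
\]
\end{theorem}

\subsection{Polyhedral shadows}\label{s:poly}

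In this subsection the edge variables are $1$. A shadow is \emph{polyhedral} if its Tait graphs are simple and $3$-connected, with at least four vertices. Let $\cQ$ be the class of polyhedral shadows. A \emph{band} is a ring of $k\ge3$ crossings in which neighbors are joined by two edges. Its \emph{axis} runs through the $k$ digons, and its Tait graphs are a polygon and a bond.

We use Tutte's decomposition theorem \cite{Tut66,CE}. A nonseparable graph with at least three edges is obtained in a unique way by $2$-sums along a tree from polygons, bonds, and $3$-connected graphs, with no two polygons adjacent and no two bonds adjacent. Every such tree gives a nonseparable graph. The dual of a plane graph has the same tree with every node dualized.

Each edge of the tree has an end that is not a bond, and that side of the corresponding $2$-separation is a single bridge of the two common vertices. In a plane graph it is therefore cut out by a simple closed curve, which meets the shadow in four points. So every prime shadow with at least three crossings has a canonical tree of bands and polyhedral shadows, independent of the coloring. Adjacent nodes are joined by deleting a crossing from each and gluing the boundary circles. The only restriction is that two bands may not be joined with their axes parallel. We call the crossings of a node its \emph{slots}. Each slot holds either a crossing of the shadow or a branch of the tree.

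A \emph{tangle} is either $X$ or a prime shadow with at least three crossings from which a framed crossing has been deleted. In the second case the tangle is \emph{polyhedral}, \emph{horizontal}, or \emph{vertical} according as the deleted crossing lies in a polyhedral node, or in a band with horizontal or vertical axis. A horizontal tangle is uniquely a left-to-right sum of at least two tangles that are not horizontal.

Let $T$, $Y$, $H$, and $A$ be the series of all tangles, polyhedral tangles, horizontal tangles, and tangles that are not horizontal. The last two are $D^+$-species, and we put $H_\gamma=0$ for $\gamma\in D^-$. Let $\gamma\mapsto\bar\gamma$ exchange $h$ and $v$ and fix the other elements. Vertical tangles then have series $H_{\bar\gamma}$. The tangles other than $X$ have series $I_\gamma=H_\gamma+H_{\bar\gamma}+Y_\gamma$, and
\begin{equation}\label{eq:T}
\begin{gathered}
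T_\gamma=p_{1,\gamma}+I_\gamma,\qquad A_\gamma=T_\gamma-H_\gamma,\qquad
Y_\gamma=\zeta_\gamma\frac{\partial Z_{\cQ}}{\partial p_{1,\gamma}}\circ T,\\
H_\gamma=\frac{A_\gamma^2}{1-A_\gamma}\quad(\gamma=e,h),\qquad
H_\gamma=\frac{(1+A_\gamma)A_e^{[2]}}{1-A_e^{[2]}}\quad(\gamma=v,r).
\end{gathered}
\end{equation}

A band with $k$ slots has $4k$ symmetries, all of sign $+$. They form the product of the dihedral group with $\langle h\rangle$. Filling its slots from $A$ gives the cycle index
\begin{equation}\label{eq:Theta}
\begin{aligned}
\Theta_k(A)={}&\frac1{4k}\sum_{i\mid k}\varphi(i)\Bigl(\bigl(A_e^{[i]}\bigr)^{k/i}+\bigl(A_{h^i}^{[i]}\bigr)^{k/i}\Bigr)\\
&+\frac14\begin{cases}
(A_v+A_r)\bigl(A_e^{[2]}\bigr)^{(k-1)/2},&k\text{ odd},\\
\bigl(\frac12A_v^2+\frac12A_r^2+A_e^{[2]}\bigr)\bigl(A_e^{[2]}\bigr)^{k/2-1},&k\text{ even}.
\end{cases}
\end{aligned}
\end{equation}

An oriented edge of the tree splits the shadow into an ordered pair of tangles, one in each hemisphere, both of which we project to the equatorial disk. Neither tangle is $X$, and they are not both horizontal or both vertical. The group $D$ acts on these pairs, and $\gamma$ fixes pairs of total weight $I_\gamma^2-H_\gamma^2-H_{\bar\gamma}^2$.

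For an unoriented edge we adjoin the reflection in the equator, which has sign $+$. Its product with $\gamma$ fixes the admissible pairs $(T_1,\gamma T_1)$ with $\gamma^2T_1=T_1$. If $\gamma\in D^+$ then $T_1$ must be polyhedral, and if $\gamma\in D^-$ it can be any tangle other than $X$. So the last two terms of \eqref{eq:dis} together contribute
\begin{equation}\label{eq:E}
E^+=\frac14Y_e^{[2]}-\frac1{16}\sum_{\gamma\in D^+}\bigl(I_\gamma^2-2H_\gamma^2\bigr),\qquad
E^-=\frac18\bigl(I_e^{[2]}+I_r^{[2]}-I_d^2-I_q^2\bigr).
\end{equation}

\begin{theorem}\label{thm:poly}
In degrees at least $3$,
\[
Z^+_{\cP}=Z^+_{\cQ}\circ T+\sum_{k\ge3}\Theta_k(A)+E^+,\qquad Z^-_{\cP}=Z^-_{\cQ}\circ T+E^-.
\]
\end{theorem}

\section{Alternating links}

\subsection{Flypes}

Orient the sphere. A bicolored shadow determines an alternating diagram by the rule that turning the upper strand counterclockwise sweeps out the black faces. Reflecting the bicolored shadow turns this diagram over in space, which does not change the link. Applying $\tau$ switches every crossing and gives the mirror image.

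A \emph{flype} replaces a portion $X+T_1$ of a shadow by $hT_1+X$, or the reverse, where $T_1$ is any piece with four ends. The coloring outside this portion is kept. We rely on the following results.

\begin{theorem}[{\cite{Men,Kau,Mur,Thi,MT}}]\label{thm:tait}
For $n\ge2$, the prime alternating links with crossing number $n$ are exactly the links that have an alternating diagram whose shadow is prime and has $n$ crossings. Two such diagrams represent the same link if and only if they are related by flypes, isotopies of the sphere, and turning over.
\end{theorem}

Thus $2\ell_n-a_n$ is the number of flype classes of bicolored prime shadows with $n$ crossings, and $a_n$ is the number of classes fixed by $\tau$.

Call a flype \emph{elementary} if it moves a crossing of a band past the next slot of that band, applying $h$ to the contents of the slot. An elementary flype preserves the tree.

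\begin{lemma}\label{lem:elem}
For prime shadows with at least three crossings, every flype is a product of elementary flypes and color-preserving isomorphisms.
\end{lemma}

\begin{proof}
The shadow is a ring formed by the moving crossing $c$, the piece $T_1$, and the remainder $T_2$. If $T_1$ or $T_2$ has no crossing, then it consists of two arcs. These are horizontal, since otherwise $c$ would carry a loop. The flype is then the identity or a reflection of the whole shadow.

Otherwise take the Tait graph $G$ whose vertices include the faces between the three parts. These three vertices are distinct because $G$ is nonseparable, and the one between $T_1$ and $T_2$ is a cut vertex of $G-c$. Hence $c$ lies in a polygon of Tutte's decomposition, whose other edges stand for the blocks of $G-c$. So $T_1$ is a sum of consecutive slots, and we may move $c$ past them one at a time.
\end{proof}

Call two tangles \emph{equivalent} if they are related by elementary flypes that do not involve the deleted crossing. The group $D$ acts on the equivalence classes.

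\begin{lemma}\label{lem:mark}
Mark a node or an edge of the tree, and cut the shadow there into tangles. Flype equivalence of marked shadows is generated by isomorphisms, elementary flypes in the marked node, and equivalences of these tangles.
\end{lemma}

\begin{proof}
Any other elementary flype moves a crossing of an unmarked band past the slot that leads to the mark. Up to a reflection of the whole shadow, which preserves colors, this is the same as moving the crossing the other way round the band, past all the other slots.
\end{proof}

\subsection{Tangles}

Let $\tT_\gamma(x)$, $\tY_\gamma(x)$, and $\tH_\gamma(x)$ count the equivalence classes of all, polyhedral, and horizontal tangles that are fixed by $\gamma$. Put $\tI_\gamma=\tT_\gamma-x$. For $\gamma\in D^+$, put $C_\gamma=\tH_{\bar\gamma}+\tY_\gamma$. This counts the fixed classes that are vertical or polyhedral.

A horizontal tangle is a word in $m$ letters $X$ and $k$ vertical or polyhedral tangles, where $k+m\ge2$. Apply $h$ to each of the $k$ tangles once for each letter $X$ on its right, and take the equivalence class of the result. We obtain a \emph{normal form} $(m;T_1,\dots,T_k)$. Flypes do not change the normal form, and the word is equivalent to $X+\dots+X+T_1+\dots+T_k$. So the classes of horizontal tangles correspond exactly to the normal forms.

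The element $h$ acts on each $T_i$ separately. An element $\gamma\in\{v,r\}$ reverses the word, after which the $m$ crossings must be moved back to the left. It therefore sends $(m;T_1,\dots,T_k)$ to $(m;h^m\gamma T_k,\dots,h^m\gamma T_1)$. Counting fixed points, we obtain the following.

\begin{theorem}\label{thm:tangles}
We have $\tT_\gamma=x+\tH_\gamma+\tH_{\bar\gamma}+\tY_\gamma$ and $\tY_\gamma=\zeta_\gamma\,(\partial Z_{\cQ}/\partial p_{1,\gamma})\circ\tT$. Here $\tH_\gamma=0$ for $\gamma\in D^-$, and
\[
1+x+C_\gamma+\tH_\gamma=\begin{cases}
\dfrac1{(1-x)(1-C_\gamma)},&\gamma=e,h,\\[2ex]
\dfrac{1+C_\gamma+x(1+C_{h\gamma})}{(1-x^2)(1-C_e(x^2))},&\gamma=v,r.
\end{cases}
\]
\end{theorem}

The case $\gamma=e$ is the enumeration of tangles by Sundberg and Thistlethwaite \cite{ST}.

\subsection{Links}

The bijection behind \eqref{eq:dis} commutes with elementary flypes and with $\tau$, so by Lemma~\ref{lem:elem} it applies to flype classes. By Lemmas~\ref{lem:sub} and~\ref{lem:mark}, the classes with a marked polyhedral node contribute $Z^\pm_{\cQ}\circ\tT$. The edge terms contribute the series $\tilde E^\pm$ obtained from \eqref{eq:E} by putting $\tI$, $\tH$, $\tY$ for $I$, $H$, $Y$.

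It remains to count the classes with a marked band. The color of the faces along its axis is an invariant, so none of these classes is fixed by $\tau$, and we may count uncolored classes. Suppose that $m$ slots hold crossings and $k$ slots hold other tangles, where $k+m\ge3$. If $k=0$ there is one class.

If $k\ge1$, cut the ring between two slots to obtain a word. Two words describe the same class exactly when they are related by flypes within the word, by $D^+$, and by moving the first letter to the end. Moving an initial $X$ to the end acts on the normal form as $h$. Moving any other initial letter acts as
\[
\sigma(T_1,\dots,T_k)=(T_2,\dots,T_k,h^mT_1).
\]
The classes are therefore the orbits on $k$-tuples of the group generated by $h$, $\sigma$, and
\[
\omega(T_1,\dots,T_k)=(vT_k,\dots,vT_1).
\]
For even $m$ this is the action considered in \eqref{eq:Theta}, and the orbits are counted by $\Theta_k(C)$, where we now allow any $k\ge1$.

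For odd $m$ we have $\sigma^k=h$ and $\omega\sigma\omega=\sigma^{-1}$, so the dihedral group of order $4k$ acts. Let $i$ divide $k$. The powers of $\sigma$ whose cycles have length $i$ are the $\sigma^{ak/i}$, where $a$ is taken modulo $2i$ and is prime to $i$. On each cycle, the $i$th power of this element acts as $h^a$. Half of these $2\varphi(i)$ values of $a$ are odd if $i$ is odd, and all of them are odd if $i$ is even.

If $k$ is odd, each of the $2k$ reflections fixes one position, and it acts there as $v$ or as $r$ equally often. If $k$ is even, $k$ of the reflections fix no position. The other $k$ fix two positions, acting as $v$ at one and as $r$ at the other. Thus for odd $m$ the orbits are counted by $\Theta'_k(C)$, where $\Theta'_k=\Theta_k$ for odd $k$, and for even $k$
\[
\Theta'_k(C)=\frac1{4k}\sum_{i\mid k}\varphi(i)\Bigl(C_{h^{i+1}}(x^i)^{k/i}+C_h(x^i)^{k/i}\Bigr)
+\frac14\bigl(C_vC_r+C_e(x^2)\bigr)C_e(x^2)^{k/2-1}.
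\]

Finally, the Hopf shadow gives one achiral link. Combining these counts with Theorem~\ref{thm:tait}, we arrive at our main result.

\begin{theorem}\label{thm:links}
Let $Z^\pm_{\cQ}$ be determined by Theorems~\ref{thm:all}, \ref{thm:prime}, and~\ref{thm:poly}, and let the series for tangles be as in Theorem~\ref{thm:tangles}. Put
\begin{align*}
\Lambda&=\frac{x^3}{1-x}+\sum_{\substack{k\ge1,\ k+m\ge3\\ m\ge0\text{ even}}}x^m\Theta_k(C)+\sum_{\substack{k\ge1,\ k+m\ge3\\ m\ge1\text{ odd}}}x^m\Theta'_k(C),\\
L^+&=\frac{x^2}2+Z^+_{\cQ}\circ\tT+\tilde E^++\Lambda,\qquad
L^-=\frac{x^2}2+Z^-_{\cQ}\circ\tT+\tilde E^-.
\end{align*}
Then
\[
\sum_n\ell_nx^n=L^++L^-\qquad\text{and}\qquad\sum_na_nx^n=2L^-.
\]
\end{theorem}

\subsection{Running time}

We first check that the equations do determine $Z^\pm_{\cQ}$. Every bead has a crossing. So in Theorem~\ref{thm:prime}, the part of degree $m$ on the right is the part of degree $m$ of $Z^\pm_{\cP}$, plus terms that involve $Z^\pm_{\cP}$, $B$, and $U$ only in lower degrees. By \eqref{eq:BU}, the series $B$ and $U$ in degrees below $m$ are found from $Z_{\cP}$ in degrees below $m$.

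Similarly, in Theorem~\ref{thm:poly} the part of degree $m$ on the right is that of $Z^\pm_{\cQ}$, plus terms that involve smaller polyhedral shadows and tangles of degree at most $m-2$. By \eqref{eq:T}, these tangles depend on $Z_{\cQ}$ only in degrees below $m$. So we can solve for $Z^\pm_{\cP}$, and then for $Z^\pm_{\cQ}$, one degree at a time. The equations of Theorem~\ref{thm:tangles} are recursive in the same way.

A general cycle index has superpolynomially many terms of degree $n$, but every monomial in Table~\ref{tab:sym} involves at most four distinct variables. The same is therefore true of $Z^\pm_{\cP}$ and $Z^\pm_{\cQ}$. Let $J$ be the ideal spanned by the monomials that have degree greater than $n$, or account for more than $2n$ edges, or involve more than four distinct variables. Only polynomially many monomials lie outside $J$, and $J$ is preserved by each map $F\mapsto F^{[i]}$.

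We carry out all sums, products, and substitutions modulo $J$. This recovers $Z^\pm_{\cP}$ and $Z^\pm_{\cQ}$ exactly through degree $n$, and these are the only series that we differentiate or substitute into. The entries of Table~\ref{tab:sym} require polynomially many coefficients from \eqref{eq:tutte} and \eqref{eq:K}. So the number of arithmetic operations is polynomial in $n$.

In degree $m$, the coefficients of $Z^\pm_{\cS}$, $Z^\pm_{\cP}$, and $Z^\pm_{\cQ}$ have denominators dividing $8m$, since symmetries act freely on the $8m$ frames at the crossings. They are at most exponential in $m$, as are the integer coefficients of the series that count pieces. Every other series that occurs is a sum of polynomially many products of $O(n)$ of these, with rational coefficients of polynomial length. So all the numbers involved have polynomial length.

\begin{theorem}\label{thm:time}
The numbers $\ell_n$ and $a_n$ can be computed in a number of bit operations that is polynomial in $n$.
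\end{theorem}

By the theorems of Whitney and Steinitz, $2Z^-_{\cQ}$ at $p_{i,\gamma}=x^i$ counts self-dual convex polyhedra by edges. So these too can be counted in polynomial time.

\subsection{Achiral links}

A flype does not change the number of black faces, so $a_n=0$ for odd $n$. Put $s=x^2$. We will find the part of $L^-$ that comes from involutions in closed form, and then show that the rest is negligible.

We quote some known solutions from \cite{Tut63,BG}. Let $F(\xi)=\sum_iF_{2i}\xi^i$, and define $\hat F$ by $F(\xi)=\hat F(\xi F(\xi)^2)$, so that $\hat F$ counts quadrangulations with a simple boundary. If $y=\eta(1+\eta)/(1+4\eta)^2$, then
\begin{gather}
W_1=\frac{1+4\eta}{1+\eta},\qquad F_2=\frac{1+4\eta}{(1+\eta)^2},\qquad
1-\frac y\xi-2\xi F(\xi)=\Bigl(1-2yW_1-\frac y\xi\Bigr)\sqrt{1-4W_1\xi},\label{eq:par}\\
[\xi^i]\hat F(\xi)=\frac{(3i-3)!}{i!\,(2i-1)!}\,(yW_1^3)^i\Bigl(\frac i{yW_1^2}+2-3i\Bigr)\qquad(i\ge1).\label{eq:simple}
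\end{gather}
The series $T_e$ counts rooted nonseparable maps and depends only on $p_{1,e}$. At $p_{1,e}=z:=yF_2^2=\eta/(1+\eta)^3$ it equals $\eta(1-\eta)$.

From \cite{ST} we take the following facts. The series $\tT_e(s)$ is algebraic, its only singularity of least modulus is $1/\lambda$, and near that point
\begin{equation}\label{eq:ST}
\tT_e(s)=\tfrac14-\theta(1-\lambda s)+O\bigl(|1-\lambda s|^{3/2}\bigr),\qquad\theta=\tT_e'(1/\lambda)/\lambda.
\end{equation}
From now on $\eta$ is the power series in $s$ with $\eta(1-\eta)=\tT_e(s)$ and $\eta(0)=0$. Eliminating $Y_e$ between \eqref{eq:T} and Theorem~\ref{thm:tangles} gives $z=2s/((1-s)(1+\tT_e(s)))-s$. Differentiating this gives $\theta\approx0.467$.

\subsubsection{Involutions}

The involutions of sign $-$ are those whose weights involve no crossing variables other than $p_{1,d}$ and $p_{2,e}$. Let $Q_2(p_{1,d},p_{2,e})$ be their contribution to $Z^-_{\cQ}$. Let $\Pi$ be their contribution to $Z^-_{\cP}$ at $p_{1,d}=x$ and $p_{2,e}=z$, with edge variables $1$.

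At these values $T_e^{[2]}=\tT_e(s)$. Then $T_d=\tT_d$ as well, since both solve the equation $T_d=x+4\,\partial_1Q_2(T_d,\tT_e(s))$. The Hopf shadow contributes $(s+z)/8$ to $\Pi$, so Theorem~\ref{thm:poly} gives
\[
\Pi=Q_2\bigl(\tT_d,\tT_e(s)\bigr)+\tfrac18\bigl(s+\tT_e(s)-\tI_d^2\bigr).
\]
Comparing this with Theorem~\ref{thm:links}, we have
\begin{equation}\label{eq:split}
L^-=\Pi+\frac s4+R,\qquad R=(Z^-_{\cQ}-Q_2)\circ\tT+\tfrac18\bigl(\tI_r(s)-\tI_q^2\bigr).
\end{equation}
Write $\Pi=\Pi_5+\Pi_8+\Pi_9$ according to the rows of Table~\ref{tab:sym}.

A string is a bare edge or a shadow cut open at a framed edge. So if we take $u_{2,e}=1/F_2$, then $p_{2,e}u_{2,e}^2=y$ and $U_e^{[2]}=u_{2,e}F_2=1$. By \eqref{eq:BU}, it follows that $1-b=1/F_2$. Taking quotients of symmetric strings gives
\[
U_r=u_{1,r}W_1,\qquad U_l=u_{1,l}\,F\bigl(s\,u_{1,l}^2/F_2\bigr).
\]

For row 5, the weights contain $u_{1,r}^2$, so \eqref{eq:BU} gives $B_r=8\Pi_5U_r$ and $U_r=u_{1,r}F_2+B_r$. Hence
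\begin{equation}\label{eq:P5}
\Pi_5=\frac18\Bigl(1-\frac{F_2}{W_1}\Bigr)=\frac{\eta}{8(1+\eta)}.
\end{equation}

For row 8, choose $u_{1,l}$ so that $U_l=1$. Then $1+B_l=1/u_{1,l}=\hat F(s/F_2)$. The variables $p_{1,d}$ and $u_{1,l}$ always have equal exponents, so $B_l=4x\,\partial\Pi_8/\partial x$ with $\eta$ held fixed. Since $yW_1^3/F_2=\eta$, equation \eqref{eq:simple} gives
\begin{equation}\label{eq:P8}
\Pi_8=\sum_{i\ge1}\frac{(3i-3)!}{8i\cdot i!\,(2i-1)!}\,s^i\bigl(i\eta^{i-1}-(2i-2)\eta^i\bigr).
\end{equation}

For row 9, put $u_{1,l}=u_{1,r}=0$ in Theorem~\ref{thm:prime}. Only the terms with $i=2$ in $N^-$ remain, and we find
\[
\Pi_9=\frac1{16}\sum_{j\ge1}\frac{g_j^-y^j}j-\frac18\log F_2.
\]
By \eqref{eq:tutte},
\[
\Bigl(1-\frac y\xi-2\xi F(\xi)\Bigr)\sum_{i\ge1}G^-_{2i}\xi^i=\xi\,\bigl(\xi F(\xi)\bigr)'-yG^-_2.
\]
By \eqref{eq:par}, the left side vanishes at $\xi=y/(1-2yW_1)$. This gives
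\begin{equation}\label{eq:P9}
G^-_2=\frac{(1+4\eta)\bigl(1+2\eta-\sqrt{1-4\eta^2}\bigr)}{2\eta(1+\eta)},\qquad
\frac{d\Pi_9}{d\eta}=\frac{1-2\eta}{16(1+\eta)^2}\biggl(\frac{1-\sqrt{1-4\eta^2}}{2\eta^2}-1\biggr).
\end{equation}

\subsubsection{Asymptotics}

The series $\eta=\frac12-(\frac14-\tT_e(s))^{1/2}$ has positive coefficients, so $|\eta|<\frac12$ on the disk $|s|\le1/\lambda$ except at $s=1/\lambda$. By \eqref{eq:ST}, it continues to a $\Delta$-domain at $1/\lambda$, in the sense of \cite[Chapter VI]{FS}, with
\[
\eta=\tfrac12-\sqrt{\theta(1-\lambda s)}+O(|1-\lambda s|).
\]
The series \eqref{eq:P8} converges for $|s\eta|<4/27$, and $1/(2\lambda)<4/27$. Thus \eqref{eq:P5}, \eqref{eq:P8}, and \eqref{eq:P9} all continue to a $\Delta$-domain.

The derivatives of $\Pi_8$ and $\Pi_9$ with respect to $\eta$ are $O(|1-2\eta|)$ near $\eta=\frac12$, while that of $\Pi_5$ at $\eta=\frac12$ is $1/18$. Hence
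\[
\Pi=\text{constant}-\tfrac1{18}\sqrt{\theta(1-\lambda s)}+O(|1-\lambda s|).
\]
The transfer theorem \cite[Theorem VI.3]{FS} now gives
\[
[s^n]\,\Pi=\frac{\sqrt\theta}{36\sqrt\pi}\,n^{-3/2}\lambda^n+O(n^{-2}\lambda^n).
\]

It remains to bound $R$. Coefficientwise we have $\tT_\gamma\le\tT_e$ and $Z^-_{\cQ}\le Z^-_{\cS}$. By convexity, $\tT_e(x)\le\lambda x/4$ for $0\le x\le1/\lambda$. Take $x_1=0.41$, which is greater than $\lambda^{-1/2}$. Then $\tT_e(x_1^\nu)<1/12$ for $\nu\ge4$ and $\tT_d(x_1^\mu)^2<1/8$ for $\mu\ge3$, and both quantities decrease geometrically. By \eqref{eq:par} and \eqref{eq:P9}, the series $W_1$, $G_2^-$, and $F(\xi)$ converge for $0\le y<1/12$ and $0\le\xi<1/8$, and $W_1<2$ there.

It follows that the terms of $R$ from rows 8 and 9 converge at $x_1$. The term from row 10 is $\tT_r(s)$ times a series that converges at $x_1$. The term from row 6 is $\frac18\tT_q^2\,\psi$, where $\psi$ is dominated by $W_1-1$ at $y=\tT_e(x^4)$, so that $\psi(x_1)<1$. Theorem~\ref{thm:tangles} gives $\tT_q=x+\psi\tT_q$, so $\tT_q$ also converges at $x_1$.

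Thus $R=R_1+\tT_r(s)R_2$, where $R_1$ and $R_2$ converge at $x_1$. By \eqref{eq:ST}, the coefficients of $\tT_e$, and hence those of $\tT_r$, are $O(n^{-5/2}\lambda^n)$. So $[s^n]R=O(n^{-5/2}\lambda^n)$, and \eqref{eq:split} yields the following.

\begin{theorem}\label{thm:achiral}
The number of achiral prime alternating links with $2n$ crossings is
\[
a_{2n}=\frac{\sqrt\theta}{18\sqrt\pi}\,n^{-3/2}\lambda^n\bigl(1+O(n^{-1/2})\bigr),
\]
where $\theta$ is defined in \eqref{eq:ST} and $\sqrt\theta/(18\sqrt\pi)\approx0.0214$.
\end{theorem}

With the result of \cite{KS}, this shows that the proportion of achiral links among prime alternating links with $2n$ crossings is asymptotic to a constant times $n^2\lambda^{-n}$.

\appendix

\section{Numerical results}\label{app}

The values below were computed by hand as a check on the formulas. We have not implemented the full algorithm. For $n=1,2,3,4$, Theorem~\ref{thm:all} gives $2$, $4$, $14$, and $52$ bicolored shadows, which are the known numbers of planar maps with $n$ edges up to homeomorphism \cite{Wor}.

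There are five polyhedral shadows with at most ten crossings, namely Conway's $6^*$, $8^*$, $9^*$, $10^*$, and $10^{**}$. Reading $Z^\pm_{\cQ}$ directly from their symmetry groups, we find
\begin{align*}
\tT_e&=x+2x^2+4x^3+10x^4+29x^5+98x^6+372x^7+1538x^8+\cdots,\\
\tT_h&=x+2x^2+4x^3+10x^4+25x^5+66x^6+184x^7+516x^8+\cdots,\\
\tT_r&=x+2x^2+4x^3+10x^4+21x^5+58x^6+144x^7+414x^8+\cdots.
\end{align*}
Theorem~\ref{thm:links} then gives Table~\ref{tab:num}. The values of $\ell_n$ agree with the link tables \cite[A049344]{OEIS}. The closed forms \eqref{eq:P5}, \eqref{eq:P8}, and \eqref{eq:P9}, which were obtained by inversion, give the same contributions from involutions in this range.

\begin{table}[htb]
\centering
\caption{The terms of Theorem~\ref{thm:links}, apart from $x^2/2$, and the numbers of prime alternating links with $n\le10$ crossings}
\label{tab:num}
\begin{tabular}{r|rrrrr|rr}
$n$&$\Lambda$&$\tilde E^+$&$Z^+_{\cQ}\circ\tT$&$\tilde E^-$&$Z^-_{\cQ}\circ\tT$&$\ell_n$&$a_n$\\\hline
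2&0&0&0&0&0&1&1\\
3&1&0&0&0&0&1&0\\
4&2&$-1/2$&0&$1/2$&0&2&1\\
5&5&$-2$&0&0&0&3&0\\
6&13&$-7$&$1/2$&1&$1/2$&8&3\\
7&36&$-23$&1&0&0&14&0\\
8&106&$-153/2$&$11/2$&$5/2$&$3/2$&39&8\\
9&336&$-263$&23&0&0&96&0\\
10&1131&$-944$&$193/2$&6&$15/2$&297&27
\end{tabular}
\end{table}

\end{document}
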